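\documentclass[reqno, a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\setlist[enumerate,1]{label=(\alph*)}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the stability lemma]{A short proof of the stability lemma for weighted matching polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Spier's stability lemma, which refines the Gallai-Edmonds structure theorem for weighted matching polynomials. The proof lets the weight of one vertex vary and uses that the matching polynomial is affine in this weight. It needs no Christoffel-Darboux identity, no estimate for the deletion of paths and no table of cases. The same argument gives the analogue of Gallai's lemma.
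\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{matching} of a finite simple graph $G$ is a collection of edges no two of which share a vertex. Let $D_G$ consist of the vertices missed by at least one maximum matching, and let $A_G$ consist of the remaining vertices that are adjacent to $D_G$. For a set $S$ of vertices, $c(S)$ is the number of components of the induced subgraph $G[S]$. The structure theorem of Gallai and Edmonds includes the following formula.

\begin{THEO}[Gallai~\cite{gallai}, Edmonds~\cite{edmonds}]\label{classical}
A maximum matching of $G$ misses exactly $c(D_G)-|A_G|$ vertices.
\end{THEO}

Godsil~\cite{godsil95} observed that this number is the multiplicity of $0$ as a zero of the matching polynomial, and he began to develop a matching theory for the other zeros. Ku and Chen~\cite{kuchen} extended the structure theorem to all zeros, and Ku and Wong~\cite{kuwong} allowed weights. Versions for infinite graphs are due to Bencs and M\'esz\'aros~\cite{bencs}.

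To state these results, give each vertex $i$ of $G$ a weight $x-r_i$ with $r_i\in\R$, and each edge $ik$ a weight $\lambda_{ik}<0$. (An edge of weight zero is the same as a missing edge.) The \emph{weighted matching polynomial} is the monic polynomial
\[
\mu(G):=\sum_{M}\ \prod_{i\text{ missed by }M}(x-r_i)\prod_{ik\in M}\lambda_{ik},
\]
where $M$ runs over the matchings of $G$, and $\mu(\emptyset)=1$. For $\theta\in\R$, let $m_\theta(G)\geq 0$ be the order of vanishing of $\mu(G)$ at $\theta$. A vertex $i$ is called
\begin{itemize}
\item \emph{$\theta$-essential} when $m_\theta(G\setminus i)<m_\theta(G)$;
\item \emph{$\theta$-neutral} when $m_\theta(G\setminus i)=m_\theta(G)$;
\item \emph{$\theta$-positive} when $m_\theta(G\setminus i)>m_\theta(G)$.
\end{itemize}
Let $D_{\theta,G}$ be the set of $\theta$-essential vertices, and $A_{\theta,G}$ the set of vertices outside $D_{\theta,G}$ with a neighbor in $D_{\theta,G}$. The central step in the work of Ku, Chen and Wong is the next theorem.

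\begin{THEO}[Ku and Chen~\cite{kuchen}, Ku and Wong~\cite{kuwong}]\label{types}
Deleting a vertex of $A_{\theta,G}$ does not change whether any other vertex is $\theta$-essential, $\theta$-neutral or $\theta$-positive.
\end{THEO}

Spier~\cite{spier} proved that more is preserved. Put
\[
\alpha_j(G):=\frac{\mu(G)}{\mu(G\setminus j)}.
\]
The value $\alpha_j(G)(\theta)$ is taken in $\R\cup\{\infty\}$, after cancelling common factors. It is $0$ if $j$ is $\theta$-essential, a non-zero real number if $j$ is $\theta$-neutral, and $\infty$ if $j$ is $\theta$-positive. So the main result of~\cite{spier}, which we now state, contains Theorem~\ref{types}.

\begin{thm}[Stability lemma, Spier~\cite{spier}]\label{stability}
Let $i\in A_{\theta,G}$. Then every vertex $j\neq i$ satisfies
\[
\alpha_j(G\setminus i)(\theta)=\alpha_j(G)(\theta).
\]
\end{thm}

This form of the lemma has since been applied to eigenvalues of universal covers~\cite{spier25}. Our contribution is a simpler proof of it.

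Ku and Chen prove their case of Theorem~\ref{types} by induction on the degree of the deleted vertex, through a case analysis of edge insertions and deletions. The proof of Theorem~\ref{stability} in~\cite{spier} derives a contraction formula from the Christoffel-Darboux identity of Heilmann and Lieb~\cite{heilmannlieb}. It combines this formula with Godsil's bound on the effect of deleting a path, and tabulates the possible signs of a pair of vertices before and after a deletion. The theorem is then deduced from the table, with a separate argument for neutral $j$.

We use none of these tools, and we treat all vertices $j$ at once. Replace $r_j$ by $r_j+t$. As $t$ varies, the multiplicity of $\theta$ is constant except for one jump, which occurs at $t=\alpha_j(G)(\theta)$. Theorem~\ref{stability} thus says that $G$ and $G\setminus i$ jump at the same $t$. If they did not, then $i$ would be neutral for all other $t$, and this turns out to be incompatible with $i\in A_{\theta,G}$.

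Changing a vertex weight is not itself a new device. A small change in the weight of $i$ appears in the last step of Spier's proof, and the effect of one diagonal entry on the multiplicity of an eigenvalue was studied by Johnson, Leal-Duarte and Saiago~\cite{jls}. Lemmas~\ref{interlacing} and~\ref{neutral} below are also known, and we include their proofs. What we believe to be new is the comparison of the two jumps, together with the use of the same device to prove Lemma~\ref{neutral}.

Section~\ref{graphcfs} contains two elementary lemmas on the functions $\alpha_j(G)$, and Section~\ref{proof} proves Theorem~\ref{stability}. In Section~\ref{applications}, which is not needed for that proof, we recover the structure theorem and the Sylvester-type theorem of~\cite{spier}.

\section{Graph Continued Fractions}\label{graphcfs}

From now on $\theta$ is fixed. We write $m$ for $m_\theta$ and drop the prefix $\theta$ from the names of the vertex types. Sorting the matchings by the edge that covers $i$, if there is one, gives
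\begin{equation}\label{recurrence}
\mu(G)=(x-r_i)\,\mu(G\setminus i)+\sum_{k\sim i}\lambda_{ik}\,\mu(G\setminus\{i,k\}),
\end{equation}
where $k$ runs over the neighbors of $i$. Equivalently,
\begin{equation}\label{fraction}
\alpha_i(G)=x-r_i+\sum_{k\sim i}\frac{\lambda_{ik}}{\alpha_k(G\setminus i)}.
\end{equation}
This is the branched continued fraction of Viennot~\cite{viennot} and Spier~\cite{spier}. The first lemma goes back to Heilmann and Lieb~\cite{heilmannlieb} and Godsil~\cite{godsil95}; compare~\cite[Cor.~12 and Lem.~15]{spier}.

\begin{lem}\label{interlacing}
For every vertex $i$ of a weighted graph $G$:
\begin{enumerate}
\item $|m(G)-m(G\setminus i)|\leq 1$;
\item $i$ is positive if and only if some neighbor of $i$ is essential in $G\setminus i$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a real rational function \emph{rising} if at $\theta$ it either is finite with positive derivative or has a simple pole with negative residue. A sum of rising functions is rising, and it has a pole at $\theta$ exactly when some summand does.

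If $f$ is rising and $\lambda<0$, then $\lambda/f$ is rising. Indeed, if $f(\theta)\neq 0,\infty$, it has derivative $-\lambda f'(\theta)/f(\theta)^2>0$. If $f(\theta)=0$, it has a simple pole with residue $\lambda/f'(\theta)<0$. If $f$ has a pole with residue $\rho$, it vanishes with derivative $\lambda/\rho>0$.

By induction on the number of vertices, all summands in~\eqref{fraction} are rising, and hence so is $\alpha_i(G)$. A zero or pole of $\alpha_i(G)$ at $\theta$ is therefore simple, which is (a). There is a pole exactly when $\alpha_k(G\setminus i)(\theta)=0$ for some $k\sim i$, which is (b).
\end{proof}

For a vertex $j$ and $t\in\R$, let $G^{j,t}$ be the weighted graph $G$ with $r_j$ replaced by $r_j+t$. By~\eqref{recurrence},
\begin{equation}\label{affine}
\mu(G^{j,t})=\mu(G)-t\,\mu(G\setminus j).
\end{equation}
We also set $G^{j,\infty}:=G\setminus j$. Note that $G^{j,t}\setminus i=(G\setminus i)^{j,t}$ for all $i\neq j$ and $t\in\R\cup\{\infty\}$.

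\begin{lem}\label{jump}
Let $p=\min\{m(G),m(G\setminus j)\}$ and $t\in\R\cup\{\infty\}$. Then $m(G^{j,t})>p$ if $t=\alpha_j(G)(\theta)$, and $m(G^{j,t})=p$ otherwise.
\end{lem}

\begin{proof}
Write $\mu(G)=(x-\theta)^pf$ and $\mu(G\setminus j)=(x-\theta)^pg$. The polynomials $f$ and $g$ do not both vanish at $\theta$, so $\alpha_j(G)(\theta)=f(\theta)/g(\theta)$. The polynomial $\mu(G^{j,t})/(x-\theta)^p$ is $f-tg$ for real $t$, and $g$ for $t=\infty$. It vanishes at $\theta$ exactly when $t=f(\theta)/g(\theta)$.
\end{proof}

\section{Stability Lemma}\label{proof}

We first apply Lemma~\ref{jump} to show that a neutral vertex has no essential neighbor. For unweighted graphs this is due to Godsil~\cite[Cor.~4.3]{godsil95}.

\begin{lem}\label{neutral}
If $i$ is neutral in $G$ and $k$ is a neighbor of $i$, then $m(G\setminus k)\geq m(G)$.
\end{lem}

\begin{proof}
Let $t=\alpha_i(G)(\theta)$, which is real. By~\eqref{affine} applied to $G\setminus k$,
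\[
\mu(G\setminus k)=\mu(G^{i,t}\setminus k)+t\,\mu(G\setminus\{i,k\}).
\]
Lemma~\ref{jump} gives $m(G^{i,t})>m(G)$, so $m(G^{i,t}\setminus k)\geq m(G)$ by Lemma~\ref{interlacing}(a). Since $i$ is not positive, Lemma~\ref{interlacing}(b) gives $m(G\setminus\{i,k\})\geq m(G\setminus i)=m(G)$. Thus $(x-\theta)^{m(G)}$ divides both terms on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Write $G_t=G^{j,t}$, $a=\alpha_j(G)(\theta)$ and $b=\alpha_j(G\setminus i)(\theta)$. By Lemma~\ref{jump}, there are integers $p$ and $q$ such that, for $t\in\R\cup\{\infty\}$,
\begin{align*}
m(G_t)&=p\quad\text{for }t\neq a, & m(G_a)&>p,\\
m(G_t\setminus i)&=q\quad\text{for }t\neq b, & m(G_b\setminus i)&>q.
\end{align*}
Suppose that $a\neq b$. Lemma~\ref{interlacing}(a), applied to $G_a$ and to $G_b$, gives
\[
p<m(G_a)\leq q+1\qquad\text{and}\qquad q<m(G_b\setminus i)\leq p+1.
\]
Hence $p=q$, and $i$ is neutral in $G_t$ for every real $t\notin\{a,b\}$.

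Let $k$ be a neighbor of $i$. By Lemma~\ref{neutral}, $(x-\theta)^p$ divides $\mu(G_t\setminus k)$ for all these $t$. But $\mu(G_t\setminus k)$ is affine in $t$ by~\eqref{affine} (and constant if $k=j$). Therefore
\begin{equation}\label{divides}
(x-\theta)^p\ \text{ divides }\ \mu(G_t\setminus k)\ \text{ for every }t\in\R.
\end{equation}

Since $i\in A_{\theta,G}$, we may choose $k$ essential in $G=G_0$. Then $m(G_0)>m(G_0\setminus k)\geq p$, which forces $a=0$. So $b\neq 0$, and $m(G\setminus i)=q=p<m(G)$. This makes $i$ essential, contradicting $i\in A_{\theta,G}$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Gallai-Edmonds Structure Theorem}

A non-empty graph is \emph{$\theta$-critical} if all its vertices are essential. We need one observation of Godsil~\cite[Lem.~3.1]{godsil95}: if $m(G)>0$, then $G$ has an essential vertex. This holds because $\mu(G)'=\sum_i\mu(G\setminus i)$ vanishes at $\theta$ to order exactly $m(G)-1$.

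Statement~\eqref{divides} was derived from $a\neq b$ alone, without assuming $i\in A_{\theta,G}$. It also yields the analogue of Gallai's lemma.

\begin{thm}[Ku and Chen~\cite{kuchen}, Ku and Wong~\cite{kuwong}]\label{gallailemma}
Every connected $\theta$-critical graph $G$ has $m(G)=1$.
\end{thm}

\begin{proof}
Fix a vertex $j$, and let $U$ be the set of vertices of $G\setminus j$ that are not essential in $G\setminus j$. By Lemma~\ref{interlacing}(b), $U$ contains the neighbors of $j$.

Let $i\in U$, and use the notation of the preceding proof, so that $a=0$ and $p=m(G\setminus j)$. As $m(G\setminus\{i,j\})\geq m(G\setminus j)=m(G\setminus i)$, we have $b\neq 0$. If $k\neq j$ is a neighbor of $i$, then~\eqref{divides} shows that $(x-\theta)^p$ divides
\[
\mu(G_0\setminus k)-\mu(G_1\setminus k)=\mu(G\setminus\{j,k\}),
\]
so $k\in U$. Since $G$ is connected, $U$ contains every vertex of $G\setminus j$. Hence $m(G\setminus j)=0$ and $m(G)=1$.
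\end{proof}

The refined structure theorem now follows by the same deduction as in~\cite{spier}.

\begin{cor}[Ku and Wong~\cite{kuwong}, Spier~\cite{spier}]\label{structure}
Let $D=D_{\theta,G}$, $A=A_{\theta,G}$ and $C=V(G)\setminus(D\cup A)$, and let $S\subseteq A$. Then:
\begin{enumerate}
\item $m(G\setminus S)=m(G)+|S|$, and $\alpha_j(G\setminus S)(\theta)=\alpha_j(G)(\theta)$ for all $j\notin S$;
\item each component of $G[D]$ is $\theta$-critical, and $m(G[C])=0$;
\item $m(G)=c(D)-|A|$;
\item if $S\neq\emptyset$, then $S$ has neighbors in more than $|S|$ components of $G[D]$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) A vertex $i\in A$ is positive by Lemma~\ref{neutral}, so $m(G\setminus i)=m(G)+1$. By Theorem~\ref{stability}, $D_{\theta,G\setminus i}=D$, and hence $A_{\theta,G\setminus i}=A\setminus i$. Now use induction on $|S|$.

(b) Since $\mu$ is multiplicative over components, $\alpha_j$ depends only on the component containing $j$. The graph $G\setminus A$ is the disjoint union of $G[D]$ and $G[C]$, and by (a) its set of essential vertices is $D$. So the components of $G[D]$ are $\theta$-critical, and $G[C]$ has no essential vertex.

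(c) By (a), (b) and Theorem~\ref{gallailemma}, $m(G)+|A|=m(G\setminus A)=c(D)$.

(d) The components of $G[D]$ with no neighbor in $S$ are components of the graph $G\setminus(A\setminus S)$. Remove them from this graph, and call the result $H$. By (a), $D_{\theta,H}$ is the union of the $\ell\geq 1$ remaining components of $G[D]$, and $A_{\theta,H}=S$. Applying (c) to $H$ gives $\ell-|S|=m(H)\geq 1$.
\end{proof}

\subsection{Sylvester's Theorem}

The second theorem of~\cite{spier} counts zeros by signs along a hamiltonian path. As in that paper, one follows the sign changes of the continued fractions, and for this Lemma~\ref{interlacing} and its proof suffice.

\begin{thm}[Spier~\cite{spier}]\label{sylvester}
List the vertices of $G$ as $i_1,\dots,i_n$ and put $H_\ell=G\setminus\{i_1,\dots,i_{\ell-1}\}$. If the $n$ values $\alpha_{i_\ell}(H_\ell)(\theta)$ are finite and non-zero, then the number of positive ones is the number of zeros of $\mu(G)$ in $(-\infty,\theta)$, counted with multiplicity. If $i_1,\dots,i_n$ is a path, then all zeros of $\mu(G)$ are simple.
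\end{thm}

\begin{proof}
Let $N(H)$ count the zeros of $\mu(H)$ in $(-\infty,\theta)$ with multiplicity. The function $\alpha_{i_\ell}(H_\ell)$ is negative near $-\infty$, and it is rising at every real point by the proof of Lemma~\ref{interlacing}. So its sign changes from $-$ to $+$ at each zero, from $+$ to $-$ at each pole, and nowhere else. The number of its zeros minus the number of its poles in $(-\infty,\theta)$ is $N(H_\ell)-N(H_{\ell+1})$. This difference is therefore $1$ if $\alpha_{i_\ell}(H_\ell)(\theta)>0$, and $0$ otherwise. Summing over $\ell$ proves the first claim. Taking $\theta$ large shows that all zeros of $\mu(G)$ are real.

Now let $i_1,\dots,i_n$ be a path and let $\theta$ be any real number. Then $m(G)$ is the sum of the terms $m(H_\ell)-m(H_{\ell+1})\in\{-1,0,1\}$. By Lemma~\ref{interlacing}(b), a term equal to $1$ with $\ell\geq 2$ comes immediately after a term equal to $-1$. Hence $m(G)\leq 1$.
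\end{proof}

\end{document}
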